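\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{H}
\newtheorem*{conjecture}{Planted clique conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\KL}{\operatorname{KL}}

\title{Low-rank matrix completion on finite alphabets\\ with an unknown link function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In probabilistic matrix completion, the law of a rating is a function, called the link, of the corresponding entry of a low-rank matrix. The efficient estimators known to reach the minimax rate must be given this function. We show that it is not needed. For binary or ordinal data and an unknown link whose slope is bounded above and below, we estimate the rating probabilities in polynomial time at the rate $rM\log(M)/n$. Here $r$ is the rank, $M$ the larger dimension and $n$ the sample size. The sampling distribution may be non-uniform and unknown, and no incoherence, spectral gap or identifiability condition is used. Under uniform sampling the logarithm can be removed, so ignoring the link costs only a constant factor. The same holds for multinomial data with a smooth link. We also show that the lower bound on the slope is a computational requirement and not a statistical one. Under the planted clique conjecture, if the link has a flat part, no polynomial-time estimator can improve on the exponent $1/2$ for all fixed ranks, even when the link is known.
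\end{abstract}

\section{Introduction}

Ratings, votes and survey answers take finitely many values, and most of them are missing. The usual model for such data has two parts: a low-rank matrix $\bar X$, and a link $f$ which turns an entry of $\bar X$ into the probabilities of the possible answers. Low rank expresses the belief that a few factors drive the preferences. The link is typically taken to be logistic or probit for convenience. Since an entrywise nonlinear map destroys low rank, a wrong link can produce a bias which does not vanish with the sample size.

The case of a known link is well understood. Consider an $m_1\times m_2$ matrix of rank $r$, let $M=m_1\vee m_2$, and let $n$ be the number of observations. Davenport et al.\ \cite{DPVW} and Cai and Zhou \cite{CZ} obtained the slow rate $\sqrt{rM/n}$ for binary data. Lafond, Klopp, Moulines and Salmon \cite{LKMS}, whose work is our starting point, reached the fast rate $rM\log(M)/n$ with a nuclear norm penalized likelihood. The multinomial case and the minimax lower bound $rM/n$ are in \cite{KLMS}. Recent contributions such as \cite{Matsuda} still take the link as given.

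Much less is known when $f$ is unknown. Ganti, Balzano and Willett \cite{GBW} introduced this problem for monotone Lipschitz links and adapted the Isotron algorithm \cite{KKKS}. Their error bound contains a term of order $\sqrt{r/M}$ for square matrices, however many entries are seen. Singular value thresholding \cite{Chatterjee,Xu} needs no link, but for Lipschitz links its rate $(M/n)^{2/(r+2)}$ deteriorates quickly with $r$. The guarantees of \cite{Lee} concern the minimizer of a non-convex criterion. To our knowledge, no polynomial-time method was known to attain the fast rate for arbitrary low-rank matrices. One obstacle is that the pair $(f,\bar X)$ is not identifiable. For example, every entrywise power of a positive rank-one matrix has rank one.

In this paper we attain the fast rate without estimating $f$ or $\bar X$. Let $h$ be the inverse link and $Q$ a current estimate of the matrix of probabilities. The correction $\bar X-h(Q)$ points towards the truth, but it is a small difference of two large matrices. A nuclear norm penalty pays for the whole of $\bar X$, which leads to the slow rate. Now $h(Q)$ is close to $\bar X$, so random sketches of $h(Q)$ capture the row and column spaces of $\bar X$. Although $h$ is unknown, $h(Q)$ is linear in $h$, and we can sketch each of $L$ basis functions instead. This yields a computable linear space of dimension $O(r^2L^2)$ which contains $\bar X$ up to a low-rank remainder of the size of the current error. We penalize only this remainder, and iterate. For a Lipschitz link one can take $r^2L^2\asymp r\sqrt n$, which is at most $rM$ throughout the completion regime $n\le m_1m_2$.

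Like the bound of \cite{LKMS}, ours deteriorates when the link becomes flat. We prove that this cannot be avoided in polynomial time, by a reduction from planted clique. Earlier hardness results for matrix completion concern worst-case exact completion \cite{HMRW} or matrix decomposition \cite{Chen}. The closest statistical result is the low-degree bound of Luo and Gao \cite{LG} for block models. A reduction is of interest here because low-degree bounds do not imply hardness in general \cite{Mao}.

Several tools are borrowed. The sketching estimate is a variant of that of \cite{HMT}, and the analysis of least squares follows the offset method of \cite{LRS}. Repeated fitting of residuals comes from boosting \cite{Friedman}. Planting additional cliques and resampling edges are familiar devices in reductions \cite{JP,BBH}.

\subsection*{Notation}
We set $m=m_1\wedge m_2\ge2$, $M=m_1\vee m_2$ and $d=m_1+m_2$. The nuclear, Frobenius and operator norms are $\|\cdot\|_{\sigma,1}$, $\|\cdot\|_{\sigma,2}$ and $\|\cdot\|_{\sigma,\infty}$, and $\|\cdot\|_\infty$ is the largest absolute entry. The alphabet is $[p]$, and $q=p-1$. An array $A=(A^1,\dots,A^q)$ of $m_1\times m_2$ matrices has entries $A_\omega\in\R^q$ for $\omega\in[m_1]\times[m_2]$. Functions act on arrays entry by entry. For a distribution $\Pi=(\pi_\omega)$ on the entries,
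\[
\|A\|_\Pi^2=\sum_\omega\pi_\omega|A_\omega|^2 ,
\]
where $|\cdot|$ is the Euclidean norm. A law on $[p]$ is identified with its first $q$ probabilities. For two arrays of laws, $\KL(P,P')$ is the uniform average over $\omega$ of the Kullback--Leibler divergences from $P_\omega$ to $P'_\omega$. The letter $C$ denotes constants depending only on $p$ and on the integer $\beta$ of H\ref{H4} below.

\section{Main results}

Fix $\delta\in[0,1/p)$, and let $\cK\subset\R^q$ be the set of laws giving mass at least $\delta$ to every letter. The unknown array $\bar P$ has its entries in $\cK$. We observe $n\le m_1m_2$ i.i.d.\ pairs $(\omega_i,Y_i)$ with
\[
\omega_i\sim\Pi,\qquad \PP(Y_i=j\mid\omega_i)=\bar P^j_{\omega_i},\quad j\in[q].
\]
The distribution $\Pi$ is unknown. It satisfies the two conditions of \cite{LKMS}, with constants $\mu,\nu\ge1$.

\begin{assumption}\label{H1}
Every entry has probability $\pi_\omega\ge1/(\mu m_1m_2)$.
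\end{assumption}
\begin{assumption}\label{H2}
Every row and every column has probability at most $\nu/m$.
\end{assumption}

The low-rank structure is stated through the inverse link $h$. Multiplying $h$ by a constant does not change ranks, so we normalize its Lipschitz constant.

\begin{assumption}\label{H3}
There are $r\in[m]$, $\kappa\in(0,1]$ and an unknown map $h:[0,1]^q\to\R^q$ such that $\rank(h^j(\bar P))\le r$ for all $j\in[q]$ and, for all $a,b\in\cK$,
\[
\langle h(a)-h(b),a-b\rangle\ge\kappa|a-b|^2,\qquad |h(a)-h(b)|\le|a-b| .
\]
\end{assumption}
\begin{assumption}\label{H4}
For an integer $\beta\ge1$, the partial derivatives of $h$ of order $\beta-1$ exist and are $B$-Lipschitz.
\end{assumption}

For $\beta=1$, H\ref{H4} only says that $h$ is Lipschitz. When $\delta>0$, the multinomial logit satisfies H\ref{H3} with $\kappa=\delta/p$, and H\ref{H4} for every $\beta$.

We now define the estimator. Put $\theta=1+\kappa^2/8$ and $n_t=\lceil\theta^t\rceil$, and let $T\ge0$ be the largest integer with $n_1+\dots+n_T\le n$. Split the sample into disjoint batches of these sizes. For a large universal constant $c^*$, set
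\begin{equation}\label{eq:lambda}
\lambda(s)=c^*\Big(\sqrt{\frac{\nu\log d}{ms}}+\frac{\log d}{s}\Big).
\end{equation}
Start from the array $Q_0$ of uniform laws. For $t=1,\dots,T$, write $Q=Q_{t-1}$ and proceed as follows.

\begin{enumerate}
\item Cut $[0,1]^q$ into $\ell^q$ equal cubes, with $\ell=\lceil(n_t/r^2)^{1/(2\beta+2q)}\rceil$. Let $\varphi_1,\dots,\varphi_L$ be a basis of the functions which are polynomials of degree less than $\beta$ on each cube. Form the matrices $\Phi_l=\varphi_l(Q)\in\R^{m_1\times m_2}$.
\item Draw standard Gaussian matrices $G\in\R^{m_2\times(2r+1)}$ and $G'\in\R^{m_1\times(2r+1)}$. Let $\cU$ be the span of the columns of all the $\Phi_lG$, and $\cV$ the span of the columns of all the $\Phi_l^\top G'$. Define
\[
\cS=\operatorname{span}\{uv^\top:u\in\cU,\ v\in\cV\}+\operatorname{span}\{\Phi_1,\dots,\Phi_L\},\qquad
N_\cS(Z)=\min_{S\in\cS}\|Z-S\|_{\sigma,1}.
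\]
\item For each $j\in[q]$, solve the convex program
\begin{equation}\label{eq:program}
\hat Z^j\in\operatorname*{arg\,min}_{\|Z\|_\infty\le2}\ \frac1{n_t}\sum_{i\in\text{batch }t}\big(\1_{\{Y_i=j\}}-Q^j_{\omega_i}-Z_{\omega_i}\big)^2+\lambda(n_t)N_\cS(Z).
\end{equation}
\item Obtain $Q_t$ by projecting each entry of $Q+\hat Z$ onto $\cK$.
\end{enumerate}
The estimator is $\hat P=Q_T$. All proofs are in the Appendix.

\begin{theorem}\label{th1}
Under H\ref{H1}--H\ref{H4},
\[
\E\|\hat P-\bar P\|_\Pi^2\le\frac{C}{\kappa^4}\left[\mu\nu\,\frac{rM\log d}{n}+(1+B^2)\Big(\frac{r^2}{n}\Big)^{\beta/(\beta+q)}\right].
\]
Suppose in addition that $\max_\omega\pi_\omega\le\nu/(m_1m_2)$ and $\kappa^2n\ge m\log^2d$. If \eqref{eq:lambda} is replaced by
\begin{equation}\label{eq:lambda2}
\lambda(s)=c^*\sqrt\nu\Big(\frac1{\sqrt{ms}}+\frac{\log d}{s}\Big),
\end{equation}
then the bound holds without the factor $\log d$.
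\end{theorem}

The second term is the price of the unknown link. It is dominated by the first as soon as $\beta\ge q$. For binary data this requires nothing beyond a Lipschitz condition.

\begin{theorem}\label{th2}
Assume H\ref{H1}, H\ref{H2} and $\delta>0$. Let $p=2$ and $\bar P=f(\bar X)$, where $\rank(\bar X)\le r$ and $\|\bar X\|_\infty\le\gamma$. Suppose that the unknown link $f:[-\gamma,\gamma]\to[\delta,1-\delta]$ satisfies, for some $b>0$,
\begin{equation}\label{eq:slope}
\kappa b\le\frac{f(x)-f(y)}{x-y}\le b\qquad\text{for all }x\ne y .
\end{equation}
Then the estimator with $\beta=1$ satisfies
\[
\E\KL(\bar P,\hat P)\le\frac{C\mu^2\nu}{\delta\kappa^4}\,\frac{rM\log d}{n}.
\]
For a general $p$, the same bound multiplied by $1+B^2$ holds under H\ref{H1}--H\ref{H4} with $\beta\ge p-1$.
\end{theorem}

\begin{remark}
The bound has the same dependence on $r,M,n,\mu,\nu$ as \cite[Theorem 2]{LKMS}, where $f$ is known. That theorem is informative only when its constants satisfy $L_\gamma<\infty$ and $K_\gamma>0$. These conditions imply \eqref{eq:slope} for some $\kappa>0$, after changing the sign of $\bar X$ if necessary. We drop both the knowledge of $f$ and the convexity of the negative log-likelihood. The rate $rM/n$ cannot be improved even for a known link \cite[Theorem 3]{KLMS}, so the second part of Theorem~\ref{th1} is minimax optimal for $\beta\ge q$ and fixed constants.

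Ordinal ratings with unknown thresholds and unknown noise are also covered. If $\PP(Y_i\ge j\mid\omega_i)=f_j(\bar X_{\omega_i})$ and each $f_j$, $2\le j\le p$, satisfies \eqref{eq:slope}, the binary estimator can be applied to each indicator $\1_{\{Y_i\ge j\}}$.
\end{remark}

We turn to the role of $\kappa$. We use the planted clique conjecture in its bipartite form, with a clique of binomial size.

\begin{conjecture}
Fix $\varepsilon\in(0,1/2)$. Let $A$ be uniform on $\{0,1\}^{m\times m}$. Let $S,T\subset[m]$ contain each index independently with probability $m^{-1/2-\varepsilon}$, and let $A'$ be obtained from $A$ by writing ones on $S\times T$. No randomized polynomial-time test distinguishes the laws of $A$ and $A'$ with both error probabilities tending to zero.
\end{conjecture}

For $\tau\ge0$, consider the link $f_\tau(x)=\frac12+\frac14\max(x,0)+\tau x$ on $[-1,1]$.

\begin{theorem}\label{th3}
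Assume the planted clique conjecture. For every $\eta\in(0,1/2)$ there is a fixed rank $r$ with the following property. Let $p=2$, $m_1=m_2=m$ and $n=m^2$, let $\Pi$ be uniform, and let $0\le\tau\le1/(m\log m)$. No randomized polynomial-time estimator $\tilde P$, even one which knows $f_\tau$, satisfies
\[
\sup_{\rank(\bar X)\le r,\ \|\bar X\|_\infty\le1}\E\|\tilde P-f_\tau(\bar X)\|_\Pi^2\le m^{-1/2-\eta}
\]
for all large $m$.
\end{theorem}

\begin{remark}
The obstruction is purely computational. The class in Theorem~\ref{th3} has a $1/n$-net in $\|\cdot\|_\infty$ of log-cardinality $O(rm\log m)$. Least squares over this net therefore has risk $O(r\log(m)/m)$ for every such $\tau$.

For $\tau=0$, the theorem shows that the exponent $1/2$ appearing in \cite{GBW} cannot be improved for all ranks over monotone Lipschitz links. For $\tau=1/(m\log m)$, condition \eqref{eq:slope} holds with $\kappa\asymp\tau$. Hence the factor $\kappa^{-4}$ in Theorem~\ref{th1} cannot be replaced by $\kappa^{-c}$ with $c<1/2$ for any polynomial-time estimator.
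\end{remark}

\section{Implementation}

\textbf{Complexity}\quad There are $O(\kappa^{-2}\log n)$ rounds, and never more than $n$. The spaces $\cU$ and $\cV$ are obtained by matrix products and orthonormalization. Problem \eqref{eq:program} is a semidefinite program of polynomial size, and it suffices to solve it to accuracy $n^{-2}$ in objective value; see the end of the proof of Lemma~\ref{lem:ls}. For fixed $p$ and $\beta$, the number of arithmetic operations is thus polynomial in $d$, with an exponent that does not depend on $r$.

\medskip\noindent
\textbf{Tuning}\quad The procedure does not use $\mu$, $B$ or $\gamma$. The parameters $r$, $\nu$ and $\kappa$ can be selected from the data. Run the procedure on half of the sample for dyadic values with $r,\nu\le m$ and $\kappa\ge n^{-1/4}$, including the endpoints; for smaller $\kappa$ the bounds are trivial. Then keep the output with the smallest squared prediction error on the other half. There are $O(\log^3d)$ candidates. By the hold-out inequality for bounded least squares \cite[Chapter 7]{GKKW}, the bounds with \eqref{eq:lambda} change only by a constant factor.

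\section{Conclusion and future work}

For binary and ordinal data, the minimax rate of low-rank completion can be attained in polynomial time without knowing the link, provided that its slope is bounded above and below. Under the planted clique conjecture, the lower bound on the slope cannot be removed.

Three questions remain. The optimal power of $1/\kappa$ lies between $1/2$ and $4$. For $p\ge3$, we do not know whether the smoothness $\beta\ge p-1$ is needed for efficient estimation at the fast rate. Finally, it would be useful to let each user have a different link.

\section{Appendix}

\subsection{Proof of Theorem \ref{th1}}

Let $\lambda$ be given by \eqref{eq:lambda}, or by \eqref{eq:lambda2} under the additional assumptions. For $s>0$, define
\[
\Psi(s)=\mu rm_1m_2\lambda(s)^2+(1+B^2)(r^2/s)^{\beta/(\beta+q)} .
\]
Then $\Psi$ is nonincreasing, $s^2\Psi(s)$ is nondecreasing, and $\Psi(s)\ge rM/s\ge r^2/s$. Set $e_t=\E\|Q_t-\bar P\|_\Pi^2$. The main step is to show that
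\begin{equation}\label{eq:rec}
e_t\le(1-\kappa^2/2)\,e_{t-1}+C\Psi(n_t).
\end{equation}

\textbf{Step 1: a candidate correction.} Condition on $Q=Q_{t-1}$, and write $\epsilon=\|Q-\bar P\|_\Pi$ and $\lambda=\lambda(n_t)$. Taylor's formula on each cube gives a map $h_\ell$, with coordinates in the span of the $\varphi_l$, such that
\[
\sup_{[0,1]^q}|h-h_\ell|\le\alpha:=CB\ell^{-\beta}.
\]
By the choice of $\ell$, we have $\alpha^2\le C\Psi(n_t)$. The diameter of $\cK$ is at most $\sqrt2$, so $e_t\le2$, and \eqref{eq:rec} is immediate if $\alpha>1/2$. Assume that $\alpha\le1/2$, and define
\[
X=h(\bar P),\qquad A=h_\ell(Q),\qquad Z_0=\kappa(X-A).
\]
By H\ref{H3},
\begin{equation}\label{eq:close}
|X_\omega-A_\omega|\le|\bar P_\omega-Q_\omega|+\alpha\le2 ,
\end{equation}
so each $Z_0^j$ is feasible in \eqref{eq:program}. For $a,b\in\cK$, H\ref{H3} also gives
\[
|a-b-\kappa(h(a)-h(b))|^2\le(1-2\kappa^2+\kappa^2)|a-b|^2 .
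\]
Consequently
\begin{equation}\label{eq:contract}
\|\bar P-Q-Z_0\|_\Pi^2\le\big(\sqrt{1-\kappa^2}\,\epsilon+\kappa\alpha\big)^2\le(1-\tfrac34\kappa^2)\epsilon^2+5\alpha^2 .
\end{equation}

\textbf{Step 2: the penalty of the candidate.} Each $A^j$ is a linear combination of the $\Phi_l$. Hence $A^j\in\cS$, the columns of $A^jG$ lie in $\cU$, and those of $(A^j)^\top G'$ lie in $\cV$. Let $P_\cU$ and $P_\cV$ be the orthogonal projections onto these spaces. Since $P_\cU X^jP_\cV\in\cS$, Lemma~\ref{lem:sketch} gives
\[
\E N_\cS(Z_0^j)\le\kappa\,\E\|X^j-P_\cU X^jP_\cV\|_{\sigma,1}\le2\kappa\sqrt r\,\|X^j-A^j\|_{\sigma,2},
\]
where the expectation is over $G$ and $G'$. By \eqref{eq:close} and H\ref{H1},
\[
\Big(\sum_j\|X^j-A^j\|_{\sigma,2}^2\Big)^{1/2}\le\sqrt{m_1m_2}\,(\sqrt\mu\,\epsilon+\alpha).
\]
Summing over $j$ with the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:pen}
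2\lambda\sum_j\E N_\cS(Z_0^j)\le4\kappa\lambda\sqrt{qrm_1m_2}\,(\sqrt\mu\,\epsilon+\alpha)\le\tfrac14\kappa^2\epsilon^2+\alpha^2+20q\mu rm_1m_2\lambda^2 .
\end{equation}

\textbf{Step 3: one round.} We have $L\le C\ell^q$, and therefore
\[
\frac{1+\dim\cS}{n_t}\le\frac{1+(2r+1)^2L^2+L}{n_t}\le\frac{Cr^2}{n_t}\Big(1+(n_t/r^2)^{q/(\beta+q)}\Big)\le C\Psi(n_t).
\]
Batch $t$ is independent of $(Q,G,G')$. Conditionally on these, we apply Lemma~\ref{lem:ls} for each $j$, with responses $\1_{\{Y_i=j\}}-Q^j_{\omega_i}$ and comparison matrix $Z_0^j$. Its hypothesis on $\lambda$ holds by Lemma~\ref{lem:dev}. The projection onto $\cK$ does not increase the distance to $\bar P_\omega$, so
\[
\E\big[\|Q_t-\bar P\|_\Pi^2\mid Q,G,G'\big]\le\|\bar P-Q-Z_0\|_\Pi^2+2\lambda\sum_jN_\cS(Z_0^j)+C\Psi(n_t).
\]
Taking expectations and using \eqref{eq:contract} and \eqref{eq:pen} proves \eqref{eq:rec}.

\textbf{Step 4: iteration.} The monotonicity properties of $\Psi$ give
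\[
\Psi(n_t)\le\theta^{2(T-t)}\Psi(\theta^T),\qquad e_0\le2\Psi(1)\le2\theta^{2T}\Psi(\theta^T).
\]
Since $(1-\kappa^2/2)\theta^2\le1-\kappa^2/4$, iterating \eqref{eq:rec} yields $e_T\le C\kappa^{-2}\Psi(\theta^T)$. By the maximality of $T$,
\[
n<\sum_{t=1}^{T+1}2\theta^t\le\frac{2\theta^{T+2}}{\theta-1}\le\frac{21\,\theta^T}{\kappa^2}.
\]
Thus $e_T\le C\kappa^{-2}\Psi(\kappa^2n)$.

With \eqref{eq:lambda} and $\kappa^2n\ge m\log d$, we have $m_1m_2\lambda(\kappa^2n)^2\le C\nu M\log(d)/(\kappa^2n)$, which gives the first claim. If $\kappa^2n<m\log d$, that claim follows from $e_T\le2$. With \eqref{eq:lambda2} and $\kappa^2n\ge m\log^2d$, we have $m_1m_2\lambda(\kappa^2n)^2\le C\nu M/(\kappa^2n)$, which gives the second claim. \qed

\subsection{Proof of Theorem \ref{th2}}

Assume first H\ref{H1}--H\ref{H4} with $\beta\ge q$. If $r^2\le n$, then $n\le M^2$ implies
\[
(r^2/n)^{\beta/(\beta+q)}\le r/\sqrt n\le rM/n .
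\]
If $r^2>n$, the same bound between the two extremes holds because $r^2/n\le rM/n$. Theorem~\ref{th1} therefore gives
\[
\E\|\hat P-\bar P\|_\Pi^2\le C(1+B^2)\kappa^{-4}\mu\nu\,rM\log(d)/n .
\]
For $a,b\in\cK$, the Kullback--Leibler divergence is at most the $\chi^2$ divergence, which is at most $p|a-b|^2/\delta$. By H\ref{H1}, it follows that $\KL(\bar P,\hat P)\le(p\mu/\delta)\|\hat P-\bar P\|_\Pi^2$. This proves the statement for general $p$.

In the binary case, set $h=\kappa bf^{-1}$ on the range of $f$, and extend it continuously to $[0,1]$ with slope one. All the difference quotients of $h$ lie in $[\kappa,1]$, and $h(\bar P)=\kappa b\bar X$. Hence H\ref{H3} and H\ref{H4} hold with $\beta=B=1$. \qed

\subsection{Proof of Theorem \ref{th3}}

Put $\varepsilon=\eta/5$, $t=\lceil2/\varepsilon\rceil$, $s=\lceil t^2/\varepsilon\rceil$ and $r=(s+2)^{t^2}+1$. Suppose that an estimator $\tilde P$ as in the statement exists. Let $\varrho=m^{-1/2-\varepsilon}$, $k=\varrho m$ and $J=\lceil\sqrt m\rceil$.

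\textbf{Step 1: a low-rank model with many cliques.} Let $(S_c,T_c)$, $c\in[J]$, be independent pairs distributed as in the conjecture, and set $\Lambda=\bigcup_cS_c\times T_c$. Call this family \emph{typical} if every row lies in at most $t$ sets $S_c$ and every column in at most $t$ sets $T_c$. It fails to be typical with probability at most $2m(J\varrho)^{t+1}=o(1)$.

Let $g=\lceil(J+2)^{1/s}\rceil$. In the grid $\{1/g,\dots,1\}^s$, choose distinct points $z_1,\dots,z_J,z',z''$. For a typical family, give row $i$ the list $x_{i,1},\dots,x_{i,t}$ of the points $z_c$ with $i\in S_c$, padded with $z'$. Give column $j$ the list $y_{j,1},\dots,y_{j,t}$ of the points $z_c$ with $j\in T_c$, padded with $z''$. Define
\[
\zeta=(sg^2)^{-t^2}=m^{-t^2/s+o(1)},\qquad
\bar X_{ij}=\zeta-\prod_{a,b\in[t]}\frac{|x_{i,a}-y_{j,b}|^2}{s}.
\]
A matrix of squared distances in $\R^s$ has rank at most $s+2$, and rank is submultiplicative under entrywise products. Hence $\rank(\bar X)\le r$. The product vanishes on $\Lambda$ and lies in $[\zeta,1]$ outside $\Lambda$. Therefore $\|\bar X\|_\infty\le1$ and
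\[
f_0(\bar X)=P:=\tfrac12+\tfrac14\zeta\1_\Lambda .
\]

\textbf{Step 2: the estimator locates the first clique.} For a typical family, the laws of the samples drawn from $f_\tau(\bar X)$ and from $P$ are at Kullback--Leibler divergence $O(n\tau^2)=o(1)$. Moreover $\|f_\tau(\bar X)-P\|_{\sigma,2}^2\le m^2\tau^2\le1$. Draw the family, and then run $\tilde P$ on a sample from $P$. By the inequalities of Markov and Pinsker, the event
\[
\mathcal E=\big\{\text{the family is typical and }\|\tilde P-P\|_{\sigma,2}^2\le m^{3/2-\eta}\log m\big\}
\]
has probability $1-o(1)$.

Let $\hat T_i=\{j:\tilde P_{ij}>\frac12+\frac18\zeta\}$, and let $\Lambda_i$ be row $i$ of $\Lambda$. Then
\[
\sum_i|\hat T_i\triangle\Lambda_i|\le64\zeta^{-2}\|\tilde P-P\|_{\sigma,2}^2 .
\]
The matrix $P$ and the event $\mathcal E$ are invariant under permutations of the $J$ pairs, and on $\mathcal E$ each row lies in at most $t$ sets. Using $\zeta\ge m^{-\varepsilon-o(1)}$, we get
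\[
\E\Big[\1_{\mathcal E}\sum_{i\in S_1}|\hat T_i\triangle\Lambda_i|\Big]\le\frac tJ\,64\zeta^{-2}m^{3/2-\eta}\log m\le m^{1-3\varepsilon+o(1)}=o(k^2).
\]
With probability $1-o(1)$, both $S_1$ and $T_1$ have at least $0.9k$ elements. Since $J\varrho\to0$, with probability $1-o(1)$ at least $k/2$ rows of $S_1$ lie in no other $S_c$. These rows have $\Lambda_i=T_1$. Hence, with probability $1-o(1)$,
\begin{equation}\label{eq:found}
|S_1|\ge0.9k,\qquad |T_1|\ge0.9k,\qquad |\hat T_i\triangle T_1|\le k/10\ \text{ for some row }i .
\end{equation}

\textbf{Step 3: simulating the sample.} Let $A\in\{0,1\}^{m\times m}$ be the input of the clique problem. Draw $(S_c,T_c)$ for $c\ge2$, and let $A^+$ be $A$ with ones written on these rectangles. Draw $n$ uniform positions. With probability $1-o(1)$, no position is drawn more than $\log m$ times; otherwise stop and answer ``uniform''.

Consider an entry drawn $u$ times. Let $\mathsf B_0$ and $\mathsf B_1$ be the laws of $u$ independent bits with means $\frac12$ and $\frac12+\frac14\zeta$. For large $m$,
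\[
\mathsf B_1\le(1+\zeta/2)^{\log m}\,\mathsf B_0\le2\mathsf B_0 ,
\]
so $2\mathsf B_0-\mathsf B_1$ is a probability law, on at most $m$ strings. Draw the $u$ labels from $\mathsf B_1$ if the entry of $A^+$ is one, and from $2\mathsf B_0-\mathsf B_1$ otherwise.

Suppose that $A$ contains a planted pair $(S_1,T_1)$. Given the family, $A^+$ equals one on $\Lambda$ and consists of independent fair bits elsewhere. The labels are then independent across entries, with law $\mathsf B_1$ on $\Lambda$ and $\mathsf B_0$ outside. Up to the stopping event, this is a sample from $P$. So \eqref{eq:found} holds with probability $1-o(1)$.

\textbf{Step 4: the test.} Run $\tilde P$ on the simulated sample. Answer ``planted'' if, for some $i$, we have $|\hat T_i|\ge k/2$ and at least $k/2$ rows of $A$ have a proportion at least $7/8$ of ones on $\hat T_i$.

Under \eqref{eq:found}, we have $|\hat T_i|\ge0.8k$, and a proportion at least $7/8$ of $\hat T_i$ lies in $T_1$. Every row of $S_1$ then qualifies, and the answer is ``planted''.

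If $A$ is uniform, that answer requires a submatrix with $a=\lceil k/2\rceil$ rows, $b\ge k/2$ columns and density at least $7/8$. By Hoeffding's inequality, this has probability at most $\sum_{b\ge k/2}m^{a+b}e^{-ab/4}=o(1)$. The test runs in polynomial time, which contradicts the conjecture. \qed

\subsection{Linear Algebra}

\begin{lemma}\label{lem:sketch}
Let $X,A\in\R^{m_1\times m_2}$ be fixed, with $\rank(X)\le r\le m$. Let $G$ and $G'$ be standard Gaussian matrices with $2r+1$ columns. If the subspaces $\cU$ and $\cV$ contain the columns of $AG$ and $A^\top G'$ respectively, then
\[
\E\|X-P_\cU XP_\cV\|_{\sigma,1}\le2\sqrt r\,\|A-X\|_{\sigma,2}.
\]
\end{lemma}

\begin{proof}
Let $F=A-X$, and choose $V\in\R^{m_2\times r}$ with orthonormal columns such that $X=XVV^\top$. The matrix $\Omega=V^\top G$ is standard Gaussian of size $r\times(2r+1)$. Its pseudo-inverse satisfies $\Omega\Omega^+=I$ almost surely. The mean of the inverse Wishart law is $\E(\Omega\Omega^\top)^{-1}=I/r$, so $\E\|\Omega^+\|_{\sigma,2}^2=1$.

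The columns of $AG\Omega^+V^\top=X+FG\Omega^+V^\top$ lie in $\cU$. Hence
\[
\|(I-P_\cU)X\|_{\sigma,2}\le\|FG\Omega^+\|_{\sigma,2}=\|FV+F(I-VV^\top)G\Omega^+\|_{\sigma,2}.
\]
The matrix $(I-VV^\top)G$ is centered and independent of $\Omega$. Therefore
\[
\E\|(I-P_\cU)X\|_{\sigma,2}^2\le\|FV\|_{\sigma,2}^2+\|F(I-VV^\top)\|_{\sigma,2}^2\,\E\|\Omega^+\|_{\sigma,2}^2=\|F\|_{\sigma,2}^2 .
\]
By transposition, the same bound holds for $X(I-P_\cV)$. To conclude, write
\[
X-P_\cU XP_\cV=(I-P_\cU)X+P_\cU X(I-P_\cV),
\]
and note that each term has rank at most $r$.
\end{proof}

\subsection{Least Squares Deviation}

Let $\omega_1,\dots,\omega_s$ be i.i.d.\ with law $\Pi$, and let $E_i$ be the matrix with a single one at position $\omega_i$. For an independent standard Gaussian vector $\xi\in\R^s$, set
\[
\Sigma=\frac1s\sum_{i=1}^s\xi_iE_i .
\]

\begin{lemma}\label{lem:ls}
Let $s\le m_1m_2$, and let $(\omega_i,R_i)_{i\le s}$ be i.i.d.\ with $|R_i|\le1$ and $\E[R_i\mid\omega_i]=\bar R_{\omega_i}$. Let $\cS$ be a fixed linear space of matrices, and suppose that $\PP(46\|\Sigma\|_{\sigma,\infty}>\lambda)\le d^{-8}$. Let $\hat Z$ minimize
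\[
\frac1s\sum_i(R_i-Z_{\omega_i})^2+\lambda N_\cS(Z)\qquad\text{over }\|Z\|_\infty\le2 .
\]
Then, for every fixed $Z_0$ with $\|Z_0\|_\infty\le2$,
\[
\E\|\bar R-\hat Z\|_\Pi^2\le\|\bar R-Z_0\|_\Pi^2+2\lambda N_\cS(Z_0)+C\,\frac{1+\dim\cS}{s}.
\]
\end{lemma}

\begin{proof}
Write $N=N_\cS$, which is a seminorm. Let $\mathsf P$ and $\mathsf P_s$ denote the population and empirical means of a function of $(\omega,R)$. For $\|D\|_\infty\le4$, define
\[
g_D(\omega,R)=D_\omega^2-2D_\omega\big(R-(Z_0)_\omega\big),\qquad \psi_D=g_D+\tfrac12D_\omega^2 .
\]
For $\hat D=\hat Z-Z_0$, we have $\mathsf Pg_{\hat D}=\|\bar R-\hat Z\|_\Pi^2-\|\bar R-Z_0\|_\Pi^2$. The criterion is the empirical quadratic loss plus a convex function, and the feasible set is convex. Optimality of $\hat Z$ thus gives
\begin{equation}\label{eq:basic}
\mathsf P_sg_{\hat D}+\mathsf P_s\hat D^2\le\lambda N(Z_0)-\lambda N(\hat Z)\le2\lambda N(Z_0)-\lambda N(\hat D).
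\end{equation}
It follows that $\mathsf Pg_{\hat D}\le2\lambda N(Z_0)+W$, where
\[
W=\sup_{\|D\|_\infty\le4}\Big\{(\mathsf P-\mathsf P_s)\psi_D-\tfrac12(\mathsf P+\mathsf P_s)D^2-\lambda N(D)\Big\}.
\]

Replace $\mathsf P$ by the empirical mean of an independent copy of the sample, using Jensen's inequality. The term $(\mathsf P+\mathsf P_s)D^2$ then becomes invariant under exchanges between the two samples. With Rademacher signs $\varepsilon_i$, symmetrization gives
\[
\E W\le2\,\E\sup_D\Big\{\frac1s\sum_i\varepsilon_i\psi_D(\omega_i,R_i)-\tfrac12\mathsf P_sD^2-\tfrac\lambda2N(D)\Big\}.
\]
By Jensen's inequality again, we may replace $\varepsilon_i$ by $\sqrt{\pi/2}\,\xi_i$. The function $\psi_D(\omega,R)$ is $18$-Lipschitz in $D_\omega\in[-4,4]$, and $18\sqrt{\pi/2}<23$.

We now use the Sudakov--Fernique inequality with drift \cite{Vitale}. It states that if two centered Gaussian processes satisfy $\E(U_a-U_b)^2\le\E(V_a-V_b)^2$, then $\E\sup_a(U_a+c_a)\le\E\sup_a(V_a+c_a)$ for every deterministic $(c_a)$. Applied conditionally on the data, it yields
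\[
\E W\le2\,\E\sup_D\Big\{\frac{23}s\sum_i\xi_iD_{\omega_i}-\tfrac12\mathsf P_sD^2-\tfrac\lambda2N(D)\Big\}.
\]

Let $H$ be the orthogonal projection of $\R^s$ onto $\{(S_{\omega_i})_{i\le s}:S\in\cS\}$, and set $\Gamma=s^{-1}\sum_i((I-H)\xi)_iE_i$. We split $\xi=H\xi+(I-H)\xi$. For the first part,
\[
\frac{23}s\sum_i(H\xi)_iD_{\omega_i}-\tfrac12\mathsf P_sD^2\le\frac{23^2|H\xi|^2}{2s},\qquad \E|H\xi|^2\le\dim\cS .
\]
For the second part, $\Gamma$ is orthogonal to $\cS$, so $\langle\Gamma,D\rangle\le\|\Gamma\|_{\sigma,\infty}N(D)$. Since $N(D)\le\|D\|_{\sigma,1}\le4d^{3/2}$,
\[
\E W\le\frac{23^2\dim\cS}{s}+4d^{3/2}\,\E\big(46\|\Gamma\|_{\sigma,\infty}-\lambda\big)_+ .
\]
The matrix $\Gamma$ is the conditional expectation of $\Sigma$ given the positions and $(I-H)\xi$. By convexity, we may replace $\Gamma$ by $\Sigma$ in the last term. Finally $\E\|\Sigma\|_{\sigma,2}^2=1/s$, so the Cauchy--Schwarz inequality bounds this term by $184\,d^{3/2}s^{-1/2}d^{-4}\le184/s$. This proves the lemma.

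If $\hat Z$ minimizes the criterion only up to $s^{-2}$, its empirical $L^2$ distance to an exact minimizer is at most $1/s$. Then \eqref{eq:basic} holds up to an additive term $9/s$, and the conclusion is unchanged.
\end{proof}

\subsection{Deviation of Matrices}

\begin{lemma}\label{lem:dev}
Let $s\le m_1m_2$, and let $c^*$ be large enough. Under H\ref{H2}, the choice \eqref{eq:lambda} satisfies
\[
\PP\big(46\|\Sigma\|_{\sigma,\infty}>\lambda(s)\big)\le d^{-8}.
\]
If $\max_\omega\pi_\omega\le\nu/(m_1m_2)$, the same holds for \eqref{eq:lambda2}.
\end{lemma}

\begin{proof}
Let $v$ be the largest number of observations in a row or a column. By Bernstein's inequality and a union bound, $v\le C(\nu s/m+\log d)$ with probability at least $1-d^{-9}$. Given the positions, the bound for Gaussian matrix series \cite[Theorem 1.5]{Tropp} states that
\[
\PP(\|s\Sigma\|_{\sigma,\infty}\ge x)\le d\,e^{-x^2/(2v)} .
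\]
Taking $x=\sqrt{20v\log d}$ proves the first claim.

For the second claim, let $w$ be the largest number of observations of a single entry. Each entry is observed at most $\nu$ times on average, so $w\le C(\nu+\log d)$ with probability at least $1-d^{-9}$. Given the positions, $s\Sigma$ has independent centered Gaussian entries, whose variances are the numbers of observations. By \cite[Theorem 3.1]{BvH}, the conditional mean of its operator norm is at most $C(\sqrt v+\sqrt{w\log d})$. This norm is a $\sqrt w$-Lipschitz function of the standardized entries. By Gaussian concentration, it exceeds its mean by more than $\sqrt{18w\log d}$ with probability at most $d^{-9}$. Altogether,
\[
\|s\Sigma\|_{\sigma,\infty}\le C\sqrt\nu\,\big(\sqrt{s/m}+\log d\big)
\]
with probability at least $1-3d^{-9}\ge1-d^{-8}$.
\end{proof}

\end{document}
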